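\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{\bf Tight Bounds on Nondeterminism and Space\\ for Monotone Dualization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether two monotone CNFs are dual
(equivalently, whether one hypergraph consists of the minimal transversals of
another). For inputs of size $N$, let
$\Phi(N)=(\log N)^{3/2}/\sqrt{\log\log N}$. Non-duality was recently shown to
have certificates of $O(\Phi(N))$ bits that can be checked in polynomial time,
but the best space bound remained $O(\log^2N)$. We give certificates of
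$O(\Phi(N))$ bits that can be checked in space $O(\log^{1+\eta}N)$, for any
fixed $\eta>0$. Hence duality is decidable in deterministic space $O(\Phi(N))$,
which is optimal under the Exponential Time Hypothesis (ETH). We also determine,
up to a constant factor and under ETH, how many guessed bits are needed as a
joint function of $N$, the number $n$ of variables, and the number $m$ of
clauses of the shorter CNF. In particular, $O(\chi(n)\log N)$ bits suffice,
where $\chi(n)^{\chi(n)}=n$, and so do
$O\bigl((1+\sqrt{\log m/\log\log N})\log N\bigr)$ bits.
\end{abstract}

\section{Introduction}

The dual of a Boolean function $g$ is $g^d(x)=\overline{g(\bar x)}$. This paper
is about the following problem.

\begin{center}
\fbox{\parbox{5.4in}{
\centerline{Problem {\sc Dual}}\smallskip
\begin{tabular}{rl}
Input: & The prime CNFs $\varphi$ and $\psi$ of monotone functions $f$ and $g$.\\
Question: & Is $f=g^d$?
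\end{tabular}}}
\end{center}

It is the decision problem behind the generation of all minimal transversals of
a hypergraph, and it has many equivalent forms in databases, logic and data
mining \cite{EG95}. Throughout, $n$ is the number of variables, $|\varphi|$ and
$|\psi|$ are the numbers of clauses, $m=\min(|\varphi|,|\psi|)$, and
$N=n+|\varphi|+|\psi|$.

Fredman and Khachiyan \cite{FK96} solved {\sc Dual} in time $N^{O(\chi(N))}$,
where $\chi(N)^{\chi(N)}=N$. Eiter, Gottlob and Makino \cite{EGM} proved that
non-duality can be verified in polynomial time with $O(\chi(N)\log N)$ guessed
bits; see also \cite{KS03} for the bound $O(\log^2N)$. Refinements of the
Fredman--Khachiyan bound for unbalanced inputs appear in \cite{Elb08,BM09}.
Gottlob \cite{Got13} placed {\sc Dual} in deterministic space $O(\log^2N)$, and
Gottlob and Malizia \cite{GM18} showed that $O(\log^2N)$ guessed bits suffice
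for a verifier in $\mathrm{TC}^0$, hence in logarithmic space.

Two recent papers settled the running time as a function of $N$. Put
\[
\Phi(N)=(\log N)^{3/2}/\sqrt{\log\log N}.
\]
Kobayashi, Kurita and Wasa \cite{KKW} showed that time $2^{o(\Phi(N))}$ is
impossible under ETH, and Mary \cite{Mary} adapted their reduction to
hypergraphs of bounded dimension. Elbassioni, Gajjala and Ray \cite{EGR} gave an
algorithm with running time $2^{O(\Phi(N))}$, together with certificates of
$O(\Phi(N))$ bits. Their algorithm uses polynomial space and their verifier
polynomial time. As they point out, this does not improve the space bounds of
\cite{GM18}.

\medskip\noindent{\bf Main Goal.} We strengthen the limited nondeterminism
theorems of \cite{EGM,EGR} in two directions: we reduce the space needed by the
verifier, and we find the right number of guesses for inputs of every shape.

\begin{itemize}
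\item {\bf Verification in nearly logarithmic space.} For every fixed $\eta>0$,
non-duality has certificates of $O(\Phi(N))$ bits that can be checked in space
$O(\log^{1+\eta}N)$ (Theorem~\ref{th:space}).

\item {\bf Deterministic space.} {\sc Dual} is decidable in space $O(\Phi(N))$
(Corollary~\ref{co:space}). This improves the bound $O(\log^2N)$ of
\cite{Got13,GM18}, implies the time bound of \cite{EGR}, and is optimal under
ETH.

\item {\bf Few variables and unbalanced inputs.} Let $2\le A,D\le L$ be
integers, and let $\cC(A,L,D)$ be the class of instances with $m\le2^A$,
$N\le2^L$ and $n\le L\,2^D$. On this class, non-duality can be verified in
polynomial time with $O((1+\kappa)L)$ guessed bits, where
\begin{equation}\label{eq:kappa}
\kappa=\kappa(A,L,D)=\min\Bigl\{\sqrt{\frac{A}{\log L}}\,,\
\frac{D}{\log(DL/A)}\Bigr\}
\end{equation}
(Theorem~\ref{th:guess}). The case $A=D=L$ is the bound of \cite{EGR}. The new
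bound is asymptotically smaller whenever $m=N^{o(1)}$ or
$\log n=o(\sqrt{\log N\log\log N})$.

\item {\bf Optimality.} Under ETH, the factor $\kappa$ is optimal over the whole
range of the three parameters, even for deterministic running time
(Theorem~\ref{th:lower} and Corollary~\ref{co:lower}).
\end{itemize}

We do not obtain a verifier that works in space exactly $O(\log N)$. For such
verifiers the bound of \cite{GM18} remains the best we know.

\medskip\noindent{\bf Methods and earlier ideas.} The use of private edges to
shrink an instance goes back to \cite{FK96,BM09,GM18}. Several further
ingredients of our proofs appear in \cite{EGR}: following a preferred value
whenever a witness remains possible, describing many forced values by few edges,
letting the exceptions of one phase control the next, completing a partial
assignment with a few edges, and predicting by multiplicative weights in the
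manner of \cite{LW94}. We use them in a different arrangement, which yields
(\ref{eq:kappa}). The main new ingredient is a recursive sampling of both
variables and edges. It lets us replay a long sequence of weight updates in
little more space than one update requires. We use two-point sampling
\cite{CG89}, and we move thresholds away from the values being tested, an idea
familiar from Saks and Zhou \cite{SZ99}. The lower bound uses the polynomial
labels of \cite{KKW} (see also the account in \cite{Mary}); what we add is a
batching of clauses that permits small fields.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:forced} contains
the combinatorial lemmas common to both upper bounds. Section~\ref{sec:guess}
treats the number of guesses, and Section~\ref{sec:space} treats space.

\section{Preliminaries and Notation}\label{sec:prelim}

Logarithms are binary. We regard the clauses of $\psi$ and $\varphi$ as the
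edges of hypergraphs $\cH_0$ and $\cH_1$ on the ordered set $V$ of variables. A
set that occurs in both counts as two edges. Duality is symmetric, so we assume
$|\cH_0|\le|\cH_1|$. The input length is polynomially related to $N$.

Following \cite{EGR}, a \emph{gap} is an assignment $x:V\to\{0,1\}$ such that,
for $b=0,1$, every edge of $\cH_b$ contains a variable of value $b$. Thus the
gaps are the assignments with $f(x)=1$ and $g^d(x)=0$. An assignment with
$f(x)=0$ and $g^d(x)=1$ exists iff some edge of $\cH_0$ is disjoint from some
edge of $\cH_1$, which can be tested in logarithmic space. We therefore assume
that \emph{every edge of $\cH_0$ meets every edge of $\cH_1$}. The instance is
then non-dual iff it has a gap. We also discard the trivial cases where a
hypergraph is empty or $N$ is below a constant.

A partial assignment $\sigma$ is \emph{feasible} if it extends to a gap. An edge
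of $\cH_b$ is \emph{open} if $\sigma$ gives none of its variables the value $b$.

A verifier reads its certificate from a two-way read-only tape. Each of our
verifiers computes an assignment from the certificate and accepts iff this
assignment is a gap. It rejects if the certificate is malformed or a resource
bound is exceeded. Soundness is thus automatic, and it remains to construct a
certificate when a gap exists. These constructions may test feasibility; the
verifiers never do.

A \emph{$q$-sample} of a list $\Omega$ of length $M$ is $\Omega$ itself if
$q\ge M$. Otherwise, fix a prime $p$ with $M\le p\le2M$, take
$a,a'\in\mathbb Z_p$, and list the entries of $\Omega$ in positions
$a+ja'\bmod p$ for $0\le j<q$, ignoring positions beyond the end of $\Omega$.
The \emph{seed} $(p,a,a')$ has $O(\log M)$ bits, and the entries of the sample
can be located in space $O(\log M)$. For uniformly random $a,a'$ the positions
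are pairwise independent. Hence the sum of a function $\gamma$ over the sample
has
\begin{equation}\label{eq:sample}
\text{mean }\ \frac qp\sum_{\Omega}\gamma\qquad\text{and variance at most }\
\frac qp\sum_{\Omega}\gamma^2 .
\end{equation}
By Chebyshev's inequality, the sample misses a given set of $\alpha M>0$ entries
with probability at most $2/(\alpha q)$.

\section{Forced Variables and Private Edges}\label{sec:forced}

Our certificates describe processes that start from the empty assignment and
extend it, always keeping the current partial assignment $\sigma$ feasible. To
\emph{ask $v$ for $b$} means to give $v$ the value $b$ if this keeps $\sigma$
feasible. Otherwise $v$ receives $1-b$ and is called \emph{forced}.

\begin{lemma}\label{le:private}
Let $x$ be a gap that extends $\sigma$.
\begin{itemize}
\item[(a)] Every forced variable $v$ has a \emph{private edge}
$E_v\in\cH_{x(v)}$, in which $v$ is the only variable of value $x(v)$.
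\item[(b)] If $u$ and $v$ are forced to different values, then $u\in E_v$ or
$v\in E_u$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Changing $x$ at $v$ does not give a gap, since otherwise $v$ would have
received the value it was asked for. An edge violated by this change is private
for $v$. (b) The edges $E_u$ and $E_v$ have a common variable. If its value is
$x(u)$ it is $u$, and otherwise it is $v$.
\end{proof}

A process hands some variables, called \emph{probes}, to a separate rule that
chooses their values. Between probes it may extend $\sigma$ in any feasible way.
The following rule is the \emph{$b$-phase with parameters $(r,z)$}. Each probe is
asked for $1-b$. After each probe we check whether at most $r$ open edges of
$\cH_{1-b}$ together contain all but at most $z$ of the probes of this phase
that have value $b$. The phase \emph{breaks}, and ends, when this check first
fails.

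For $0<\eps<1$, a nonempty set $T$ of variables forced to $b$ is
\emph{$\eps$-spread} if every open edge of $\cH_{1-b}$ misses more than
$\eps|T|$ of its members.

\begin{lemma}\label{le:phase}
Consider a $b$-phase with at most $M$ probes, where $\eps^rM<z+1$.
\begin{itemize}
\item[(a)] There is a union $U$ of at most $r$ edges such that the rule ``the
value is $b$ iff the variable is in $U$'' is correct for all but at most $z+1$
probes of the phase.
\item[(b)] If the phase breaks, then at that moment there is an $\eps$-spread
set of variables forced to $b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use the edges found after the last probe but one. They were open then, so
all earlier probes in their union have value $b$. The rule errs on at most $z$
earlier probes and possibly on the last one.

(b) Let $T$ be the set of probes of value $b$; all of them are forced. If no
subset of $T$ is $\eps$-spread, then for every nonempty $T'\subseteq T$ some open
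edge misses at most $\eps|T'|$ members of $T'$. Choosing such edges greedily, we
cover all but $\eps^rM<z+1$ members of $T$ with at most $r$ edges. Then the
check does not fail.
\end{proof}

The next lemma says that a broken phase makes later forced values easy to
describe.

\begin{lemma}\label{le:spread}
Suppose that at some moment a set $T$ of variables forced to $b$ is
$\eps$-spread. Call a variable \emph{late} if it is assigned after that moment.
Take private edges $E_u\in\cH_b$, $u\in T$, with respect to any gap that extends
the final $\sigma$.
\begin{itemize}
\item[(a)] Every late variable in an edge $E_u$ has value $1-b$.
\item[(b)] Every late variable forced to $1-b$ lies in $E_u$ for more than
$\eps|T|$ of the $u\in T$.
\item[(c)] For any set $S$ of late variables forced to $1-b$ and any $j$, some
$j$ of the edges $E_u$ (not necessarily distinct) contain all but at most
$e^{-\eps j}|S|$ members of $S$.
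\end{itemize}
\end{lemma}

\begin{proof}
(a) holds because $u$ is not late. For (b), let $v$ be such a variable. Its
private edge $E_v$ was open when $T$ was $\eps$-spread, so $u\notin E_v$ for more
than $\eps|T|$ of the $u\in T$. Apply Lemma~\ref{le:private}(b). For (c), choose
$j$ members of $T$ independently at random and use (b).
\end{proof}

\section{Limited Nondeterminism}\label{sec:guess}

In Sections \ref{sub:few} and \ref{sub:unbalanced} we have $|\cH_0|\le2^A$ and
$N\le2^L$, with $2\le A\le L$. An edge of $\cH_0$ is specified by $A$ bits, and
an edge of $\cH_1$ or a variable by $L$ bits.

\subsection{Answering a bounded number of probes}\label{sub:few}

\begin{lemma}\label{le:probe}
Let $2\le D\le L$, and consider a process that extends $\sigma$ to a gap using at
most $M=L\,2^D$ probes. The probes can be answered so that a polynomial-time
algorithm, receiving them one at a time, reproduces the answers from
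$O\bigl(L+LD/\log(DL/A)\bigr)$ bits of advice.
\end{lemma}

\begin{proof}
Put
\[
K=DL/A,\qquad \eps=K^{-1/4},\qquad z=\lceil L/D\rceil,\qquad
r=\lceil 8D/\log K\rceil .
\]
Then $\eps^rM\le2^{-2D}M\le z$. We show that $O(rL)$ bits suffice. Since
$M/z\le D2^D$, a set of at most $z+1$ probes can be given in $O(zD)=O(L)$ bits,
by coding the differences of their ordinal numbers.

Begin with a $0$-phase with parameters $(r,z)$. By Lemma~\ref{le:phase}(a), its
length and its answers are described by $O(rL)$ bits. If it never breaks, we are
done. Otherwise we have an $\eps$-spread set $T_0$ of variables forced to $0$.

\smallskip\noindent\emph{Case 1: $L/A\ge D^2$.} Ask all remaining probes for
$0$. By Lemma~\ref{le:spread}, some $\lceil2D/\eps\rceil$ edges of $\cH_0$
contain none of the remaining probes of value $0$, and all but at most $z$ of
those of value $1$. As $K\le(L/A)^{3/2}$, these edges cost
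$O(ADK^{1/4})=O(A(L/A)^{7/8})=O(L)$ bits. The exceptions cost $O(L)$ bits.

\smallskip\noindent\emph{Case 2: $L/A<D^2$.} Now $K<D^3$. Continue with a
$1$-phase with parameters $(r,z)$, which again costs $O(rL)$ bits. If it breaks,
we also have an $\eps$-spread set $T_1$ of variables forced to $1$, and we answer
the remaining probes by weighted majority, as follows.

Give every edge weight $1$. At a probe $v$, each edge of $\cH_b$ that contains
$v$ votes for $1-b$ with its weight. Ask $v$ for the value with the larger vote,
taking $0$ in a tie. If $v$ is forced, double the weights of the edges that voted
for its actual value, and set the weights of the other voters to $0$. The total
weight never increases, so it stays at most $2^L$.

Let $S_b$ be the set of these probes that are forced to $1-b$. For $u\in T_b$,
Lemma~\ref{le:spread}(a) shows that the final weight of $E_u$ is
$2^{|E_u\cap S_b|}$. Thus $|E_u\cap S_b|\le L$. Averaging over $u$ with
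Lemma~\ref{le:spread}(b) gives $|S_b|\le L/\eps$. By Lemma~\ref{le:spread}(c),
all but at most $z$ members of $S_b$ lie in a union $U_b$ of
\[
\lceil\eps^{-1}\ln(D/\eps)\rceil=O(D^{3/4}\log D)=O(r)
\]
edges $E_u$ with $u\in T_b$. The advice lists these edges and the uncovered
members of $S_0$ and $S_1$. The algorithm maintains the weights itself. A probe
asked for $b$ is forced iff it lies in $U_b$ or is listed, by
Lemma~\ref{le:spread}(a).
\end{proof}

\subsection{Unbalanced inputs and the general bound}\label{sub:unbalanced}

\begin{theorem}\label{th:guess}
On $\cC(A,L,D)$, non-duality can be verified in time polynomial in $N$ and $L$
with $O((1+\kappa)L)$ guessed bits, where $\kappa$ is given by
(\ref{eq:kappa}). Hence {\sc Dual} is decidable on this class in time
$2^{O((1+\kappa)L)}$.
\end{theorem}

\begin{proof}
Making every variable a probe, Lemma~\ref{le:probe} gives the second term of the
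minimum. For the first term, assume that $L$ is large, and put
$d=\lceil\sqrt{A\log L}\,\rceil+\lceil\log L\rceil$.

Go through the variables in order, skipping those already assigned. If at some
point $\cH_b$ has no open edge, give all remaining variables the value $1-b$. The
result is a gap, since $\sigma$ was feasible. Otherwise let $v$ be the current
variable, and let $f_b(v)$ be the fraction of the open edges of $\cH_b$ that
contain $v$.
\begin{itemize}
\item If $f_0(v),f_1(v)\ge2^{-d}$, make $v$ a probe.
\item Otherwise ask $v$ for the least $b$ with $f_b(v)<2^{-d}$. If $v$ is forced,
call this a \emph{$b$-event}. Then take a private edge $E_v\in\cH_{1-b}$ with
respect to some gap extending $\sigma$, and give all its unassigned variables the
value $b$.
\end{itemize}

Each probe closes at least a $2^{-d}$ fraction of the open edges of one
hypergraph. So there are at most $2(1+L2^d)\le L2^{d+2}$ probes. Since
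$(d+2)L/A\ge\sqrt L$, Lemma~\ref{le:probe} answers them with $O(Ld/\log L)$ bits.

Every edge of $\cH_b$ meets $E_v$. After a $b$-event at $v$, therefore, every open
edge of $\cH_b$ contains $v$, and the number of these edges has been multiplied by
at most $f_b(v)$. So there are at most $1+(\log|\cH_b|)/d$ such events, and the
edges $E_v$ of all events cost $O(L+AL/d)$ bits.

It remains to say where the events occur. An event with $f_b(v)=0$ is the last
one, and we name $v$ with $L$ bits. For any other event, put
$j=\lceil\log(1/f_b(v))\rceil\ge d$. We give $b$, $j$, and the rank of $v$ among
the variables that, since the previous event, were not probes, were asked for
$b$, and had $f_b\ge2^{-j}$ at their turn. Each of these variables before $v$
received $b$ and closed at least a $2^{-j}$ fraction of the open edges of
$\cH_b$. So the rank is at most $1+L2^j$, and the description has $O(j)$ bits.
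Since $f_b(v)\le2^{1-j}$, the numbers $j-1$ sum to at most $L$ for each $b$. All
positions together therefore cost $O(L)$ bits.

With this information the process can be replayed in polynomial time. The total
length is $O(L+AL/d+Ld/\log L)=O(L+L\sqrt{A/\log L})$.
\end{proof}

Since $D/\log(DL/A)\le D/\log D$, we obtain the following bounds. The first has
the form of the bound in \cite{EGM}, with $\chi$ applied to the number of
variables.

\begin{corollary}
Non-duality can be verified in polynomial time with $O(\chi(n)\log N)$ guessed
bits, and also with $O\bigl((1+\sqrt{\log m/\log\log N})\log N\bigr)$ guessed
bits.
\end{corollary}

\subsection{Optimality}

Call a CNF \emph{sparse} if each clause has at most three literals and each
variable occurs in at most three clauses. ETH implies that for some $s>0$,
satisfiability of sparse CNFs with $\nu$ variables cannot be decided in time
$O(2^{s\nu})$. This follows from the sparsification lemma \cite{IPZ} by replacing
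each variable with a cycle of copies.

\begin{theorem}\label{th:lower}
There is a constant $c>0$ with the following property. Given $A,L,D$ with
$\kappa\ge1/c$ and a sparse CNF $\Theta$ with at most $c\kappa L$ variables, one
can construct in time $2^{O(L)}$ an instance in $\cC(A,L,D)$ that is non-dual iff
$\Theta$ is satisfiable.
\end{theorem}

\begin{proof}
Dividing $A,L,D$ by a common constant lowers $\kappa$ by at most a constant
factor. So it suffices to assume $\kappa\ge1$, to allow $kL$ variables, where
$k=\lceil\kappa\rceil$, and to construct an instance with
$\log|\cH_0|=O(A)$, $\log|\cH_1|=O(L)$ and $n\le L2^{O(D)}$. With $K=DL/A$ we have
\[
k^2\log L\le4A,\qquad k\log K\le2D .
\]

\smallskip\noindent\emph{Batches and groups.} We choose an integer $\ell$, and put
$q=2^\ell$ and $d=k\ell$. We split the at most $3kL$ clauses evenly into $q$
\emph{batches}, indexed by the field $\mathbb F_q$. We split the variables of
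$\Theta$ into $G$ \emph{groups} of size at most $d$. A batch \emph{touches} a
group if it contains a variable of the group. Let $g\ge1$ bound the number of
groups touched by a batch. We can achieve
\begin{equation}\label{eq:groups}
d=O(D),\qquad G\ell=O(L),\qquad kdg=O(A).
\end{equation}

If $K\ge L^{1/20}$, take $\ell=\lceil\log(3kL)\rceil=O(\log K)$. Each batch has at
most one clause, so any partition into at most $L/\ell+1$ groups gives $g=3$ and
(\ref{eq:groups}).

If $K<L^{1/20}$, take $\ell=\lceil2\log(2K)\rceil$. Then $d=O(D)$, $q=O(K^2)$, and
$q\ge4K^2\ge k^2L/A$. Classify the variables by the set of batches in which they
occur. There are $O(q^3)=O(K^6)$ classes. Cut each class into groups of size $d$
and at most one smaller group. Then $G\le L/\ell+O(K^6)$. A batch contains all
variables of each group it touches, so we can take
$g\le3\lceil3kL/q\rceil/d+O(K^6)$. As $k,d=O(K)$, we get
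$kdg=O(k^2L/q+K^8)=O(A+K^8)$. Since $A\ge L^{19/20}$, (\ref{eq:groups}) follows.

\smallskip\noindent\emph{The instance.} Let $V$ consist of all pairs $(i,a)$, where
$a$ is an assignment to group $i$. Label the pairs of each group with distinct
polynomials of degree less than $k$ over $\mathbb F_q$. The \emph{view} of $(i,a)$
at $t\in\mathbb F_q$ is $a$ if batch $t$ touches group $i$, and otherwise it is the
value of its polynomial at $t$. A \emph{conflict} consists of two different pairs
from one group. Their views agree at fewer than $k$ points.

A \emph{$t$-certificate} is either a conflict whose two views at $t$ differ, or a
set of pairs, one from each group touched by batch $t$, that together satisfy
this batch. A \emph{$t$-vector} $\omega$ specifies for each group $i$ either a
possible view $\omega_i$ at $t$ or the symbol $\omega_i=\bot$. It is \emph{good}
if its entries for the touched groups are assignments that together satisfy batch
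$t$. For every $t$ and every $t$-vector $\omega$ that is not good, put into
$\cH_1$ the edge
\[
E_{t,\omega}=\{(i,a):\text{the view of $(i,a)$ at $t$ is not }\omega_i\}.
\]
Fix $t$. A set $X\subseteq V$ meets all these edges $E_{t,\omega}$ iff it contains
a $t$-certificate. Indeed, each $t$-certificate clearly meets them. Conversely,
suppose that $X$ meets them and has at most one view at $t$ in each group. Let
$\omega$ record these views, with $\bot$ for groups that $X$ avoids. Then $X$
misses $E_{t,\omega}$, so $\omega$ is good, and $X$ contains a $t$-certificate of
the second kind.

Let $\cH_0$ consist of all unions of a conflict with one $t$-certificate for each
$t$ at which the two views of the conflict agree. Each such union contains a
$t$-certificate for every $t$, and so meets every edge of $\cH_1$. Moreover, a
transversal of $\cH_1$ contains an edge of $\cH_0$ iff it contains a conflict.
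Hence the gaps correspond to the conflict-free transversals of $\cH_1$, and these
exist iff $\Theta$ is satisfiable. Deleting non-minimal edges gives prime CNFs
with the same gaps. Finally,
\[
n\le G2^d,\qquad |\cH_1|\le q(q+1)^G(2^d+1)^g,\qquad
|\cH_0|\le n^2(n^2+2^{dg})^k .
\]
The required bounds follow from (\ref{eq:groups}) and $k\log L=O(A)$.
\end{proof}

\begin{corollary}\label{co:lower}
Let $A(L)$ and $D(L)$ be computable in time polynomial in $L$, and suppose that
$\kappa_L=\kappa(A(L),L,D(L))$ tends to infinity and satisfies
$\kappa_{L+1}=O(\kappa_L)$. Under ETH, {\sc Dual} on the classes
$\cC(A(L),L,D(L))$ cannot be decided in time $2^{o(\kappa_LL)}$. In particular,
non-duality on these classes cannot be verified in polynomial time with
$o(\kappa_LL)$ guessed bits.
\end{corollary}

\begin{proof}
Given a sparse CNF with $\nu$ variables, $\nu$ large, apply
Theorem~\ref{th:lower} with the least $L$ such that $c\kappa_LL\ge\nu$. Then
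$\kappa_LL=O(\nu)$ and $L=o(\nu)$. An algorithm as described would decide
satisfiability in time $2^{o(\nu)}$.
\end{proof}

\section{Limited Space}\label{sec:space}

The verifier of Theorem~\ref{th:guess} stores the assignment built so far, and
each of its many steps depends on all earlier ones. We now replace the underlying
process by one that can be replayed in small space. In this section
$L=\lceil\log N\rceil$.

\subsection{Algorithm {\sc Predict}}

Fix a constant $h\ge1$; implied constants may depend on $h$. The algorithm uses
integer \emph{scales} $\tau_i=\rho^{h-i}\tau_h$ for $0\le i\le h$, where
$\rho\ge2$ is an integer, $\tau_0\ge L$, and $\tau_h\ge\max(3,\log\tau_0)$.

Every edge $E$ has a weight $w(E)$, initially $1$. Whenever a variable receives
the value $b$, the edges of $\cH_b$ that contain it get weight $0$. Weights never
increase. Let $W_b$ be the total weight of $\cH_b$, and let $f_b(v)$ now denote the
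fraction of this weight carried by the edges that contain $v$. The \emph{loss}
during a time interval is the decrease of $\log(W_0W_1)$; it is infinite if the
product becomes $0$.

\bigskip\hrule\medskip
\noindent{\bf Algorithm} {\sc Predict}$(i,R)$

\smallskip\noindent{\em Input:} A level $i$ and a set $R$ of at most
$2^{4\tau_i+3}$ unassigned variables.

\begin{description}
\item[Step 1:] If $i=h$, make the variables of $R$ probes, in order, and return.

\item[Step 2:] Otherwise put $\tau=\tau_{i+1}$. While the set $R'$ of unassigned
variables of $R$ is nonempty and the loss since the start of this call is less
than $\tau_i$, perform the following \emph{round}.
\begin{itemize}
\item[(a)] Choose the set $Q$ of entries of a $2^{4\tau+3}$-sample of $R'$ so that
\begin{equation}\label{eq:Q}
\sum_{\substack{E\in\cH_0,\ E'\in\cH_1\\ E\cap E'\cap Q=\emptyset}}
w(E)\,w(E')\,|E\cap E'\cap R'|\ \le\ 2^{-4\tau-2}\,|R'|\,W_0W_1 .
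\end{equation}
Call {\sc Predict}$(i+1,Q)$. If the loss during that call is at least $\tau$, end
the round.

\item[(b)] (\emph{Scan.}) Freeze the values $f_b(v)$ for $v\in R$. Choose a dyadic
threshold $\theta\in[2^{-\tau-1},2^{-\tau}]$ with $O(\tau_i)$ bits, at distance at
least $2^{-\tau-4}/|R|$ from all of them. An unassigned $v\in R$ is \emph{rare} if
$f_b(v)<\theta$ for some $b$. Ask the rare variables in order, each for the least
such $b$, until one is forced or none is left.

\item[(c)] If a rare variable $v$ was asked for $b$ and forced, multiply by
$2^{-\tau}$ the weight of every edge of $\cH_b$ that does not contain $v$. Call $v$
a \emph{$b$-pivot} of scale $\tau$.
\end{itemize}
\end{description}
\hrule\bigskip

A \emph{run} is a call at level $0$ on all currently unassigned variables, with
all weights reset to $1$. A run may be stopped from outside after any probe.

\begin{lemma}\label{le:rounds}
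The choices in Step 2 are possible. Steps (b) and (c) of a round with a pivot of
scale $\tau$ together have loss at least $\tau-1$. Every call has at most $10\rho$
rounds. Consequently, a run has $O(\tau_0/\tau_h)$ pivots and
$O(2^{4\tau_h}\tau_0/\tau_h)$ probes.
\end{lemma}

\begin{proof}
If $|E\cap E'\cap R'|=\alpha|R'|>0$, a random sample misses this set with
probability at most $2^{-4\tau-2}/\alpha$. So (\ref{eq:Q}) holds in expectation.
For $\theta$, let $J$ be the least power of two greater than $2|R|$, and consider
the candidates $2^{-\tau-1}(1+j/J)$, $0\le j<J$. Each of the $2|R|$ frozen values
is at distance less than $2^{-\tau-2}/J$ from at most one candidate, and
$J\le4|R|$. So some candidate is suitable.

After a $b$-pivot, $W_b$ is at most $\theta+2^{-\tau}\le2^{1-\tau}$ times its value
at the start of the scan. This proves the second claim.

Consider a completed round with loss less than $\tau-1$. It has a scan and no
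pivot, and the call in (a) assigned all of $Q$. If $E\in\cH_0$ and $E'\in\cH_1$
share a variable of $Q$, one of them has weight $0$ at the scan. No weight has
increased, and $W_0W_1$ has fallen by a factor less than $2^\tau$. So (\ref{eq:Q})
gives, for the frozen values,
\[
\sum_{v\in R'}f_0(v)f_1(v)\le2^{-3\tau-2}|R'| .
\]
A variable that remains unassigned is not rare, so it has
$f_0(v)f_1(v)\ge2^{-2\tau-2}$. Hence at most $2^{-\tau}|R'|$ variables of $R'$
remain unassigned. Since $|R|\le2^{5\rho\tau}$, there are at most $5\rho+1$ such
rounds. At most $2\rho+1$ rounds have loss at least $\tau-1$, and at most one round
is stopped from outside. The last assertion follows, since
$(10\rho)^h=O(\tau_0/\tau_h)$.
\end{proof}

\subsection{Replaying a run}

\begin{lemma}\label{le:replay}
Consider a run, and let $y:V\to\{0,1\}$ agree with the values of its probes. There
is an advice string of $O(\rho\tau_0)$ bits with the following property. Given the
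input, the advice, and oracle access to $y$ and to the set of initially unassigned
variables, the value that the run gives to any variable, or the fact that it gives
none, can be computed in space $O(\rho\tau_0)$.
\end{lemma}

\begin{proof}
The run is fixed throughout the proof. We first choose, for every call, short
lists of edges on which all its threshold decisions come out correctly.

\smallskip\noindent\emph{Tests.} Let $C$ be a call at level $i<h$, with set $R$,
and let $w_C$ be the weights at its start. The \emph{record} of a variable consists
of its value, if it has one, and its scale, if it is a pivot. The
\emph{multiplier} $\mu(E)$ of an edge at a moment within $C$ is the product of the
factors, $0$ or $2^{-\tau}$, applied to it since the start of $C$. It is determined
by the hypergraph to which $E$ belongs, by $E\cap R$, and by the current records of
the variables in $R$. By Lemma~\ref{le:rounds}, the scales of the pivots within $C$
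sum to $O(\tau_i)$. Thus there is an integer $e=O(\tau_i)$ such that $2^e\mu(E)$ is
always an integer.

The \emph{tests} of $C$ on side $b$ are the following functions
$\gamma:\cH_b\to[-1,1]$.
\begin{itemize}
\item[(i)] $\gamma(E)=\mu(E)$, with $\mu$ taken at the start of $C$ or of any call
nested in $C$.
\item[(ii)] $\gamma(E)=\mu(E)\,(\mathbf 1_{v\in E}-\theta)$, with $\mu$ taken at
the start of a scan of $C$ or of a call nested in $C$. Here $\theta$ is the
threshold of that scan and $v$ is in the set of the call that performs it.
\end{itemize}
Put $s(\gamma)=\sum_{E\in\cH_b}w_C(E)\gamma(E)$. For (i), this is the value of
$W_b$ at the moment in question. For (ii), it is $W_b\cdot(f_b(v)-\theta)$, so its
sign tells whether $f_b(v)<\theta$.

There are $2^{O(\tau_i)}$ tests. By the conditions in Step~2 and in (a), the loss
from the start of $C$ to any of these moments is less than
$\tau_i+\dots+\tau_h\le2\tau_i$. Together with the choice of the thresholds, this
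gives
\begin{equation}\label{eq:margin}
|s(\gamma)|\ge2^{-O(\tau_i)}s(1)\qquad\text{for every test }\gamma .
\end{equation}

\smallskip\noindent\emph{Faithful lists.} A list $\cL$ of edges of $\cH_b$,
possibly with repetitions, is \emph{$c$-faithful} for $C$ if the ratios
$\sum_{E\in\cL}\gamma(E)/s(\gamma)$, over all tests $\gamma$ of $C$ on side $b$,
are positive and within a factor $c$ of each other. For every call at level $i<h$
and each $b$, we construct a $2^i$-faithful list of length $2^{O(\tau_i)}$. At
level $0$ we take $\cH_b$ itself.

Let $\cL$ be the list of $C$, and let $C'$ be a call made by $C$ at level $i+1<h$.
Let $\mu$ be the multiplier at the start of $C'$. Form $\cL'$ by repeating each
entry $E$ of $\cL$ exactly $2^e\mu(E)$ times. This list has length $2^{O(\tau_i)}$.
If $\gamma$ is a test of $C'$, then $\mu\gamma$ is a test of $C$ with the same value
of $s$. So $\cL'$ is $2^i$-faithful for $C'$. Comparing $\gamma$ with the constant
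test $1$ and using (\ref{eq:margin}) for $C'$, we get
\[
\Bigl|\sum_{E\in\cL'}\gamma(E)\Bigr|\ge2^{-O(\tau_{i+1})}\,|\cL'| .
\]
Take a random $q$-sample of $\cL'$. By (\ref{eq:sample}) and Chebyshev's
inequality, the sum of $\gamma$ over the sample deviates from its mean by more than
a third of the absolute value of that mean with probability at most
$2^{O(\tau_{i+1})}/q$. For a suitable $q=2^{O(\tau_{i+1})}$, some sample therefore
has no such deviation for any test of $C'$. This sample is $2^{i+1}$-faithful for
$C'$, and we take it as the list of $C'$. Its seed has $O(\tau_i)$ bits.

\smallskip\noindent\emph{The advice.} For each call at level $i<h$, we give the
number of rounds. For each round, we give the seed of $Q$, the seeds of the two
lists of the nested call (if $i+1<h$), whether there is a scan, its threshold, and
the index in $R$ of its pivot, if any. This is $O(\tau_i)$ bits per round. For each
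call at level $h$, we give the number of probes made. There are at most
$(10\rho)^{i+1}$ rounds at level $i$, so the total length is $O(\rho\tau_0)$.

\smallskip\noindent\emph{The replay.} We show by downward induction that the final
record of any variable of a call at level $i$ can be computed in space
$S_i=O(\rho\tau_i)$. The computation uses an oracle that gives $|R|$, the values of
$y$ on $R$, and, if $i<h$, the lengths of the two lists and the incidences between
their entries and the variables of $R$. Variables and entries are addressed by
their indices in $R$ and in the lists, so queries have $O(\tau_i)$ bits. Pointers
into the advice have $O(\log\tau_0)=O(\tau_h)$ bits. At level $h$ the records are
read from $y$, and $S_h=O(\tau_h)$.

Let $i<h$, and let $B_j$ be the table of records of $R$ after round $j$. Given
access to $B_{j-1}$, we can compute in space $O(\tau_i)$ the multiplier of any list
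entry, any variable of $Q$, and any entry of the lists of the nested call $C'$. All
of this requires only counting and arithmetic on numbers of $O(\tau_i)$ bits. So we
can answer the oracle queries made in the replay of $C'$. Given also the records
produced by $C'$, we can compute in space $O(\tau_i)$ the sum of any test of the
scan over the corresponding list. By faithfulness, the signs of these sums tell
which variables are rare and what they are asked for. The index of the pivot then
determines $B_j$.

We store none of these tables, but recompute an entry whenever it is needed. When
the computation of an entry of $B_j$ asks for an entry of $B_{j-1}$, it holds at
most $O(\tau_i)+S_{i+1}$ bits. Therefore
\[
S_i\le10\rho\,\bigl(O(\tau_i)+S_{i+1}\bigr)=O(\rho\tau_i),
\]
because $S_{i+1}=O(\rho\tau_{i+1})=O(\tau_i)$. At level $0$, the queries are
answered from the input and the two given oracles in space $O(L)$.
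\end{proof}

\subsection{The certificate}

\begin{theorem}\label{th:space}
For every fixed $\eta>0$, non-duality has certificates of $O(\Phi(N))$ bits that
can be verified in deterministic space $O(\log^{1+\eta}N)$.
\end{theorem}

\begin{proof}
Assume that $\eta\le1/5$ and that $L$ is large. Put
\[
h=\lceil2/\eta\rceil,\qquad\eps=L^{-\eta/2},\qquad
d=\lceil\sqrt{L\log L}\,\rceil,\qquad k=\sqrt{L/\log L}.
\]
We perform at most three runs. For each we specify $\tau_h$ and a number $\Lambda$,
and take $\rho=\lceil(\Lambda/\tau_h)^{1/h}\rceil$, so that
$\Lambda\le\tau_0\le2^h\Lambda$. In each case $\Lambda=O(L^{1+\eta/2})$ and
$\Lambda/\tau_h\le L$, whence $\rho\tau_0=O(L^{1+\eta})$. We show that the functions
$y$ needed in Lemma~\ref{le:replay}, and a final completion to a gap, can be
described by $O(k)$ edges and variables.

\smallskip\noindent\emph{Runs 1 and 2.} Take $\tau_h=d$ and $\Lambda=2L+1$. By
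Lemma~\ref{le:rounds}, such a run has $O(k)$ pivots and at most $M=2^{O(d)}$
probes. Let $r$ be the least integer with $\eps^rM<1$. Then $r=O(d/\log L)=O(k)$.

In the first run, answer the probes by a $0$-phase with parameters $(r,0)$, and stop
the run if the phase breaks. If it does, perform a second run on the remaining
variables with a $1$-phase in the same way. By Lemma~\ref{le:phase}(a), each of
these runs has a function $y$ given by at most $r$ edges and one exceptional
variable.

Suppose that one of the two runs ends without a break. If all variables are
assigned, we have a gap. Otherwise the loss exceeded $2L$, so $W_b<1$ for some $b$.
Choose a gap $x$ that extends $\sigma$, and let $U$ be the union of the private
edges $E_v\in\cH_{1-b}$ of the $O(k)$ many $b$-pivots $v$ of this run. Extend
$\sigma$ to $x'$ by giving the unassigned variables in $U$ the value $b$, and all
other unassigned variables the value $1-b$.

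Every variable with $x$-value $1-b$ has $x'$-value $1-b$, so $x'$ satisfies the
edges of $\cH_{1-b}$. An edge $E\in\cH_b$ has weight less than $1$. So either it is
not open, or it misses a $b$-pivot $v$. In the latter case it meets
$E_v\setminus\{v\}$, on which $x'$ has value $b$. Thus $x'$ is a gap, and we add the
edges $E_v$ to the certificate.

\smallskip\noindent\emph{Run 3.} If both phases break, Lemma~\ref{le:phase}(b) gives
$\eps$-spread sets $T_0$ and $T_1$ of variables forced to $0$ and to $1$. Perform a
third run with $\tau_h=\lceil L^{1/3}\rceil$ and $\Lambda=7L/\eps$, asking every
probe for $0$. Take private edges with respect to a gap that extends the final
$\sigma$.

The run has $2^{O(\tau_h)}$ probes, and those of value $1$ are forced. By
Lemma~\ref{le:spread}(a) and (c), some $O(\tau_h/\eps)=o(k)$ edges $E_u$,
$u\in T_0$, contain all probes of value $1$ and none of value $0$. Their union
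defines $y$.

We claim that this run assigns all remaining variables. Let $P_b$ be the sum of the
scales of its $b$-pivots, let $P=P_0+P_1$, and let $\Delta$ be its total loss. For
$u\in T_b$, the edge $E_u$ never gets weight $0$ in this run, by
Lemma~\ref{le:spread}(a). By Lemma~\ref{le:spread}(b), the average of$\log(1/w(E_u))$ over $u\in T_b$ is at most $(1-\eps)P_b$ at the end. Hence
$W_b\ge2^{-(1-\eps)P_b}$, and
\[
\Delta\le2L+(1-\eps)P .
\]
On the other hand, every scale $\tau$ is at least $2/\eps$. By
Lemma~\ref{le:rounds}, a pivot of scale $\tau$ accounts for a loss of at least
$\tau-1\ge(1-\eps/2)\tau$, so $\Delta\ge(1-\eps/2)P$. It follows that $P\le4L/\eps$
and $\Delta\le6L/\eps<\tau_0$. The run therefore ended because no unassigned variable
was left, and $\sigma$ is a gap.

\smallskip\noindent\emph{Verification.} The certificate consists of the $O(k)$ edges
and variables above, a constant number of flags, and at most three advice strings
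from Lemma~\ref{le:replay}. Its length is $O(kL+L^{1+\eta})=O(\Phi(N))$. Each
function $y$ is computable from it in space $O(L)$. Composing at most three replays,
the verifier computes any bit of the final assignment in space $O(L^{1+\eta})$. It
checks the gap property with $O(L)$ further space.
\end{proof}

\begin{corollary}\label{co:space}
{\sc Dual} is decidable in deterministic space $O(\Phi(N))$, and for a non-dual pair
an assignment with $f(x)\ne g^d(x)$ can be output in the same space. Under ETH,
{\sc Dual} is not decidable in space $o(\Phi(N))$.
\end{corollary}

\begin{proof}
Try all certificates of Theorem~\ref{th:space} with $\eta=1/5$, reusing the space.
An algorithm with space $o(\Phi(N))$ would run in time $2^{o(\Phi(N))}$. This is
excluded by \cite{KKW}, or by Corollary~\ref{co:lower} with $A=D=L$.
\end{proof}

\section{Conclusion}

Under ETH, the deterministic space complexity of {\sc Dual} is $\Theta(\Phi(N))$, and
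(\ref{eq:kappa}) gives the right number of guesses for every unbounded value of
$\kappa$. The paper \cite{EGM} closes by asking whether $O(\log\log N\cdot\log N)$
guessed bits might suffice. In general ETH rules this out \cite{KKW}.
Theorem~\ref{th:guess} and Corollary~\ref{co:lower} locate the boundary: this many
bits suffice on $\cC(A,L,D)$ when $\kappa=O(\log L)$, for instance when
$\log m=O((\log\log N)^3)$, and they do not suffice when $\kappa/\log L\to\infty$.

Two questions remain open. The first is whether $\eta$ can be $0$ in
Theorem~\ref{th:space}. The small-space verifier given here is not claimed to run in
polynomial time as well, whereas a logarithmic-space verifier would. The second is
whether the refined bound $O((1+\kappa)L)$ also holds for deterministic space.

\begin{thebibliography}{99}\small

\bibitem{BM09} E.~Boros and K.~Makino. A fast and simple parallel algorithm for the
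monotone duality problem. In {\em Proc.\ ICALP}, 2009.

\bibitem{CG89} B.~Chor and O.~Goldreich. On the power of two-point based sampling.
{\em J.\ Complexity} 5, 1989.

\bibitem{EG95} T.~Eiter and G.~Gottlob. Identifying the minimal transversals of a
hypergraph and related problems. {\em SIAM J.\ Comput.} 24, 1995.

\bibitem{EGM} T.~Eiter, G.~Gottlob, and K.~Makino. New results on monotone
dualization and generating hypergraph transversals. {\em SIAM J.\ Comput.} 32, 2003.
arXiv:cs/0204009.

\bibitem{Elb08} K.~Elbassioni. On the complexity of monotone dualization and
generating minimal hypergraph transversals. {\em Discrete Appl.\ Math.} 156, 2008.

\bibitem{EGR} K.~Elbassioni, R.~Gajjala, and S.~Ray. Monotone Boolean duality
testing in $N^{O(\sqrt{\log N/\log\log N})}$ time. arXiv:2612.11633, 2026.

\bibitem{FK96} M.~Fredman and L.~Khachiyan. On the complexity of dualization of
monotone disjunctive normal forms. {\em J.\ Algorithms} 21, 1996.

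\bibitem{Got13} G.~Gottlob. Deciding monotone duality and identifying frequent
itemsets in quadratic logspace. In {\em Proc.\ PODS}, 2013. arXiv:1212.1881.

\bibitem{GM18} G.~Gottlob and E.~Malizia. Achieving new upper bounds for the
hypergraph duality problem through logic. {\em SIAM J.\ Comput.} 47, 2018.
arXiv:1407.2912.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly
exponential complexity? {\em J.\ Comput.\ Syst.\ Sci.} 63, 2001.

\bibitem{KS03} D.~Kavvadias and E.~Stavropoulos. Monotone Boolean dualization is in
co-NP$[\log^2n]$. {\em Inform.\ Process.\ Lett.} 85, 2003.

\bibitem{KKW} Y.~Kobayashi, K.~Kurita, and K.~Wasa. An ETH-based quasipolynomial
lower bound for Dualization. arXiv:2610.11473, 2026.

\bibitem{LW94} N.~Littlestone and M.~Warmuth. The weighted majority algorithm.
{\em Inform.\ and Comput.} 108, 1994.

\bibitem{Mary} A.~Mary. Lower bounds for minimal-transversal enumeration of
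bounded-dimension hypergraphs and the maximum minimal hitting set problem.
arXiv:2610.28012, 2026.

\bibitem{SZ99} M.~Saks and S.~Zhou.
$\mathrm{BP_HSPACE}(S)\subseteq\mathrm{DSPACE}(S^{3/2})$.
{\em J.\ Comput.\ Syst.\ Sci.} 58, 1999.

\end{thebibliography}
\end{document}
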